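# Codimension one intersections in augmentation varieties of links and the Borromean rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The augmentation variety of a link is a union of branches indexed by partitions of the set of link components. Aganagic, Ekholm, Ng, and Vafa conjectured that the branches are joined by intersections of codimension one, as expected for the characteristic variety of an irreducible $D$-module. We show that the conjecture is false: for every value $Q\ne1$ of the Kähler parameter, the two branches for the Borromean rings meet in at most eight points, rather than along a surface.

We then prove the conjecture, for generic $Q$, for links whose non-split sublinks all have connected linking graphs. These include all positive links and all links with non-zero pairwise linking numbers.

## 1. Introduction

The augmentation variety of a link has several branches. For example, the Hopf link has two, a product of two unknot curves and an algebraic torus, and they meet along a curve.

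In [1], the branches are interpreted as moduli spaces of Lagrangian fillings of the Legendrian conormal of the link. A filling partitions the link components according to which boundary tori it connects. The wave functions of the different fillings are expected to solve a single irreducible system of difference equations, the recursion for the symmetrically colored HOMFLYPT polynomials. On this basis it was conjectured in [1] that one can pass between any two branches through intersections of codimension one. The evidence consists of physical arguments, constructions of fillings, and calculations for individual links.

In this paper we disprove the conjecture, and prove it under a hypothesis on linking numbers. Both results use a form of the augmentation equations in terms of two commuting matrices.

Our main result, Theorem 2.2, shows that the conjecture fails for the Borromean rings. The proof produces a polynomial that vanishes on every augmentation with a non-zero mixed chord, so it controls all components of the non-split branch together with their limit points. The positive result, Theorem 2.3, is proved by deforming an explicit intersection at $Q=1$.

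## 2. Background, branches of the augmentation variety, and main results

In Section 2.1 we review augmentation varieties and formulate the conjecture. In Section 2.2 we state our results.

### 2.1 Augmentation varieties of links

Let $K=K_1\cup\dots\cup K_n\subset\mathbb R^3$ be an oriented link. Its knot contact homology is the Chekanov–Eliashberg dg-algebra of its unit conormal bundle [5, 6, 11]. The algebra is generated by Reeb chords over the ring of Laurent polynomials in $\lambda_1,\mu_1,\dots,\lambda_n,\mu_n,Q$. We follow the conventions of [11], where $Q$ is called $U$. Other conventions differ by signed monomial changes of coordinates.

An *augmentation* is a map $\epsilon$ of dg-algebras to $\mathbb C$. A chord is *mixed* if its endpoints lie on different components. Let $P(\epsilon)$ be the finest partition of $\{1,\dots,n\}$ such that $\epsilon$ vanishes on all chords between different blocks. We call $\epsilon$ *non-split* if $P(\epsilon)$ has one block.

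Fix $Q\in\mathbb C^*$. The branch
$$V_K(P)\subset(\mathbb C^*)^{2n}$$
is the Zariski closure of the set of values $(\lambda,\mu)$ of augmentations with $P(\epsilon)=P$. We write $(n)$ for the partition with one block and $(1^n)$ for the partition into singletons. A partition is *primitive* if each block gives a non-split sublink. The primitive partitions label the branches of the augmentation variety [1, Section 5.4].

Let $\Gamma_K$ be the graph whose vertices are the primitive partitions, with $P$ and $P'$ joined if
$$\dim\big(V_K(P)\cap V_K(P')\big)\ge n-1 .$$
We use the following formulation of the codimension one conjecture of [1].

**Conjecture 2.1.** *The graph $\Gamma_K$ is connected.*

This formulation does not prescribe which pairs of branches meet. We have also kept any low-dimensional components of the branches. Both choices make the conjecture easier to satisfy.

### 2.2 Main results

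The augmentation polynomial of the unknot, in the variables of the $i^{\rm th}$ component, is
$$E_i=Q-\mu_i-\lambda_i+\lambda_i\mu_i .$$
The only primitive partitions for the Borromean rings are $(3)$ and $(1^3)$. Conjecture 2.1 therefore predicts that these two branches share a surface.

**Theorem 2.2.** *Let $K$ be the Borromean rings and let $Q\neq1$. Then $V_K(1^3)=\{E_1=E_2=E_3=0\}$ and*
$$V_K(3)\cap V_K(1^3)\ \subset\ \{\lambda_i=-\mu_i,\ \ \mu_i^2=Q,\ \ i=1,2,3\}.$$
*In particular, the intersection has at most eight points and Conjecture 2.1 is false. Moreover, $V_K(3)$ contains a three-dimensional variety for all but finitely many $Q$.*

The bound on the intersection is proved in Section 4, and the last statement in Section 5.2.

The closest earlier calculations are those of [2] and [9, Appendix F.4], which derive a variety for the Borromean rings from the large color asymptotics of HOMFLYPT polynomials. They are consistent with Theorem 2.2: in the notation of [9], the value $z=1$ gives the unknot curves, and it solves the saddle point equation (with denominators cleared) only if $a^2=1$. Such calculations do not bound the augmentation variety, which could have further components.

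The *linking graph* of a link has the components as vertices, with an edge for each non-zero linking number. Call a partition *linked* if the sublink given by each block has connected linking graph. Linked partitions are primitive.

**Theorem 2.3.** *Let $P$ and $P'$ be linked partitions for an $n$-component link $K$, where $P'$ is obtained from $P$ by separating one component from its block. For all but finitely many $Q$, the branches $V_K(P)$ and $V_K(P')$ contain subvarieties of pure dimension $n$ whose intersection has dimension $n-1$.*

*Consequently, if every non-split sublink of $K$ has connected linking graph, then Conjecture 2.1 holds for $K$ for all but finitely many $Q$.*

Theorem 2.3 is proved in Section 5.3. Its last hypothesis holds if all pairwise linking numbers are non-zero. It also holds for positive links, since two components of a positive diagram with linking number zero do not cross.

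Before projection to $(\mathbb C^*)^{2n}$, the separation seen in Theorem 2.2 occurs for all Brunnian links with at least three components.

**Proposition 2.4.** *Suppose that all two-component sublinks of $K$ are split and that $Q\ne1$. Then the augmentations with $P(\epsilon)=(1^n)$ form an open and closed subset of the variety of all augmentations.*

Proposition 2.4 is proved in Section 3.3.

**Remark 2.5.** It matters that $Q$ is fixed. At $Q=1$ both branches for the Borromean rings contain the torus $\{\lambda_1=\lambda_2=\lambda_3=1\}$, see (5.2). The failure of the conjecture is therefore invisible at $Q=1$, and also if $Q$ is treated as a coordinate that may take the value $1$. We do not decide the conjecture for two-component links with linking number zero.

## 3. Augmentations and pseudo-reflections

In this section we recall the braid formula for augmentations and put it in matrix form. The relation between augmentations at $Q=1$ and pseudo-reflections is developed in [4]. For the braid action on pseudo-reflections and the classical identity in Lemma 3.1(a), see [3].

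### 3.1 The braid formula

Let $K$ be the closure of a braid $\beta$ on $N$ strands. Let $\alpha(i)$ be the link component at position $i$, and let $\pi(i)$ be the initial position of the strand that ends at position $i$.

Consider an $N\times N$ matrix $A$ with $m_i:=1-A_{ii}\neq0$. Write
$$A=S-L,\qquad \hat A=QS-L,$$
where $S$ is unipotent upper triangular and $L$ is lower triangular with diagonal entries $m_i$. Let $v_i$ be the standard basis vectors of $\mathbb C^N$ and let $f_i$ be the rows of $A$. We call $(v_i,f_i)_{i=1}^N$ the *frame* of $A$, and set
$$R_i=1-v_if_i,\qquad\text{so that}\qquad R_i^{-1}=1+m_i^{-1}v_if_i .$$

Braids act on frames from the right. The generator $\sigma_k$ acts by
$$(v_k,v_{k+1})\mapsto(R_kv_{k+1},\,v_k),\qquad (f_k,f_{k+1})\mapsto(f_{k+1}R_k^{-1},\,f_k).\tag{3.1}$$
Let $\Phi$ be the invertible matrix with columns $v_i^\beta$, let $F$ be the matrix with rows $f_i^\beta$, and put $A^\beta=F\Phi$. In the notation of [11], $\Phi=\Phi^R_\beta$ and $F=\Phi^L_\beta A$. The degree zero chords $a_{ij}$ are given by $A_{ij}=a_{ij}$ for $i<j$ and $A_{ij}=-a_{ij}m_j$ for $i>j$.

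The calculation of the differential in [5, 6], in the form of [11, Appendix], identifies augmentations with the solutions of
$$\Lambda F=\hat A,\qquad \hat A\Phi=A\Lambda .\tag{3.2}$$
(The remaining relation there, $A^\beta=\Lambda^{-1}A\Lambda$, follows from these.) Here $m_i=\mu_{\alpha(i)}$, and $\Lambda=\operatorname{diag}(\Lambda_i)$ satisfies
$$\prod_{\alpha(i)=\alpha}\Lambda_i=\lambda_\alpha\,\mu_\alpha^{w_\alpha}\,Q^{-(w_\alpha-N_\alpha+1)/2},\tag{3.3}$$
where $N_\alpha$ and $w_\alpha$ are the number of strands and the writhe of $K_\alpha$.

In [11], all but one of the $\Lambda_i$ on each component equal $1$. We allow any invertible diagonal $\Lambda$ and define $\lambda_\alpha$ by (3.3). This does not change the branches. Indeed, the torus of invertible diagonal matrices $D$ acts on solutions by
$$A\mapsto D^{-1}AD,\qquad \Lambda_i\mapsto\Lambda_iD_{\pi(i)}/D_i .\tag{3.4}$$
The action preserves $(\lambda,\mu,Q)$ and $P(\epsilon)$, and every orbit contains a solution normalized as in [11]. The orbit of $\epsilon$ has dimension $N-|P(\epsilon)|$, where $|P|$ is the number of blocks.

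### 3.2 A matrix form of the equations

Let $\mathcal W$ be the space of all triples $(A,\Lambda,Q)$, with no relations imposed among the $m_i$. It is smooth of dimension $N^2+N+1$. Let $\mathcal Y=\mathcal Y(K)\subset\mathcal W$ be the solution set of (3.2), and define
$$T=T(A)=S^{-1}L,\qquad Z=\Phi\Lambda^{-1}.$$
By uniqueness of triangular factorization, $T$ determines $A$.

**Lemma 3.1.**

(a) *On $\mathcal W$ we have $R_1\cdots R_N=T$, $\;T(A^\beta)=\Phi^{-1}T\Phi$, and $m_i(A^\beta)=m_{\pi(i)}$.*

(b) *The subset $\mathcal Y$ is defined by*
$$(Q-T)(1-Z)=(1-Z)(Q-T)=Q-1.\tag{3.5}$$
*On $\mathcal Y$, the number $m_i$ depends only on $\alpha(i)$, and*
$$v_i^\beta=\Lambda_iZv_i,\qquad f_i^\beta=\Lambda_i^{-1}f_iZ^{-1},\qquad \hat AZ=A.\tag{3.6}$$

*Proof.* (a) Apply $R_N,\dots,R_1$ successively to a vector $w$. The factor $R_i$ subtracts $u_iv_i$, where $u_i=f_i(w)-\sum_{j>i}A_{ij}u_j$. Thus $Su=Aw$, and the result is $w-u=Tw$. The move (3.1) preserves the product $R_1\cdots R_N$ and interchanges $m_k$ and $m_{k+1}$. Writing the product in the basis $v_i^\beta$ gives the other claims.

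(b) The second equation in (3.2) says that $(Q-T)Z=1-T$, or equivalently $(Q-T)(1-Z)=Q-1$. Given this, the first equation is equivalent to $A^\beta=\Lambda^{-1}A\Lambda$. By (a), this holds exactly when $\Phi^{-1}T\Phi=\Lambda^{-1}T\Lambda$, that is, when $ZT=TZ$. Its diagonal entries give $m_{\pi(i)}=m_i$. Finally, (3.6) restates (3.2). ∎

We write $\varpi$ for the map $(\lambda,\mu,Q)$ on $\mathcal Y$.

### 3.3 Split augmentations and the proof of Proposition 2.4

Let $P$ be a partition of the link components. If $A$ is block diagonal for $P$, then at a crossing between different blocks the move (3.1) just interchanges two members of the frame. Hence block diagonal solutions are tuples of solutions for the sub-braids, with a common value of $Q$. In particular, $V_K(P)$ is the product of the non-split branches of the sublinks given by the blocks.

Give an entry of $A$ in block position $(r,s)$ the weight $e_r-e_s\in\mathbb Z^{|P|}$. By (3.4), the entries of the equations (3.2) in block position $(r,s)$ are homogeneous of this same weight. This has the following consequence.

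> $(*)$ If $p\in\mathcal Y$ is block diagonal and $B$ is supported in one off-diagonal block, then the equations for $p+B\in\mathcal Y$ are linear in $B$.

*Proof of Proposition 2.4.* Consider first a split braid with two components. Then $Z$ is block diagonal for every $A$. For $Q\ne1$, equation (3.5) shows that $T$, and hence $A$, is block diagonal. So every augmentation vanishes on all elements of non-zero weight. The isomorphisms of contact homology induced by isotopies preserve weights, which come from the link grading [10]. The conclusion therefore holds for any braid that represents a split two-component link.

Now let $p$ be an augmentation of $K$ with $P(p)=(1^n)$, and let $x$ be the vector of all mixed entries of $A$. The mixed entries of (3.2) can be written as $Mx=0$, where $M$ is a matrix of regular functions and $M(p)$ is the linearization in $x$.

The kernel of $M(p)$ is a sum of weight spaces. By $(*)$, a non-zero weight vector in the kernel would give an augmentation of a two-component sublink with a non-zero mixed chord. We have just excluded this. Thus $M$ is injective at $p$, hence near $p$, and $x=0$ on a neighborhood of $p$ in $\mathcal Y$. The condition $x=0$ is also closed. ∎

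## 4. The Borromean rings

In this section we prove the bound in Theorem 2.2. The elimination follows the pattern used for the Hopf link in [7, 8]: some relations express an unknot polynomial through products of mixed chords, and further relations are used to cancel these products. Throughout, $Q\neq1$.

### 4.1 The braid and its symmetry

The Borromean rings are the closure of the pure braid
$$\beta=(\sigma_1\sigma_2^{-1})^3=\sigma_1^2\sigma_2^2\sigma_1^{-2}\sigma_2^{-2}.$$
To check the equality, use the homomorphism
$$\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.\tag{4.1}$$
Its kernel is generated by $(\sigma_1\sigma_2)^6$, so it is injective on braids of exponent sum zero. Both words map to $\left(\begin{smallmatrix}13&8\\8&5\end{smallmatrix}\right)$.

Here $m_i=\mu_i$ and $\Lambda_i=\lambda_i$. If $A$ is diagonal, then $\Phi=1$ and (3.2) reduces to $E_1=E_2=E_3=0$. This determines $V_K(1^3)$.

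Let $V^*$ be the closure of the set of values $(\lambda,\mu)$ of solutions with $A$ not diagonal. Then $V_K(3)\subset V^*$.

**Lemma 4.1.** *The variety $V^*$ is invariant under cyclic permutations of the pairs $(\lambda_i,\mu_i)$.*

*Proof.* The moves (3.1) commute with linear changes of coordinates. They also commute with rescalings $(v_i,f_i)\mapsto(t_iv_i,t_i^{-1}f_i)$, up to permuting the $t_i$. Since $\gamma=\sigma_1\sigma_2^{-1}$ commutes with $\beta$, the frame $(v_i^\gamma,f_i^\gamma)$ satisfies the first two equations of (3.6) with the same operator $Z$. The pairs $(\lambda_i,\mu_i)$ are permuted by a 3-cycle, and the product $T$ is unchanged. Writing $T$ and $Z$ in the basis $v_i^\gamma$, we see from (3.5) that $A^\gamma$ is a solution. It is diagonal exactly when $A$ is. ∎

### 4.2 Seven relations

Write
$$A=\begin{pmatrix}1-\mu_1&a&c\\a'&1-\mu_2&b\\c'&b'&1-\mu_3\end{pmatrix},\qquad
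\hat A=\begin{pmatrix}Q-\mu_1&Qa&Qc\\a'&Q-\mu_2&Qb\\c'&b'&Q-\mu_3\end{pmatrix},$$
and set
$$d=c-ab,\qquad d'=c'+\frac{a'b'}{\mu_2},\qquad e=b+\frac{a'c}{\mu_1},\qquad e'=b'-ac',\qquad y=bb'.$$
We use the conjugate pseudo-reflections
$$\begin{aligned}
R_2'&=R_1R_2R_1^{-1}=1-(v_2-av_1)\Big(f_2+\frac{a'}{\mu_1}f_1\Big),\\
R_3'&=R_2R_3R_2^{-1}=1-(v_3-bv_2)\Big(f_3+\frac{b'}{\mu_2}f_2\Big).
\end{aligned}$$

By (3.1), the braid $\sigma_k^2$ acts by
$$\begin{aligned}
(v_k,f_k)&\mapsto\big(\mu_k^{-1}R_kR_{k+1}v_k,\ \mu_kf_k(R_kR_{k+1})^{-1}\big),\\
(v_{k+1},f_{k+1})&\mapsto\big(R_kv_{k+1},\ f_{k+1}R_k^{-1}\big).
\end{aligned}$$
The first and third members of the frame therefore transform as follows.

| braid | first member | third member |
|---|---|---|
| $\sigma_1^2\sigma_2^2$ | $(\mu_1^{-1}TR_3^{-1}v_1,\ \mu_1f_1R_3T^{-1})$ | $(R_2'v_3,\ f_3R_2'^{-1})$ |
| $\sigma_2^2\sigma_1^2$ | $(\mu_1^{-1}TR_3'^{-1}v_1,\ \mu_1f_1R_3'T^{-1})$ | $(R_2v_3,\ f_3R_2^{-1})$ |

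Apply $\sigma_2^2\sigma_1^2$ to the frames in (3.6). Since $\beta\sigma_2^2\sigma_1^2=\sigma_1^2\sigma_2^2$ and $T$ commutes with $Z$, we obtain
$$\begin{aligned}
R_3^{-1}v_1&=\lambda_1ZR_3'^{-1}v_1,&\qquad \lambda_1f_1R_3&=f_1R_3'Z^{-1},\\
R_2'v_3&=\lambda_3ZR_2v_3,&\qquad \lambda_3f_3R_2'^{-1}&=f_3R_2^{-1}Z^{-1}.
\end{aligned}$$
Using $\hat AZ=A$, these give
$$\begin{aligned}
\hat A\,\big(1,\,0,\,c'/\mu_3\big)^t&=\lambda_1A\,\big(1,\,-bd'/\mu_3,\,d'/\mu_3\big)^t,&&\text{(I)}\\
\lambda_1\,(1,\,0,\,-c)\,A&=\big(1,\,-b'd/\mu_2,\,-d\big)\,\hat A,&&\text{(II)}\\
\hat A\,(ae,\,-e,\,1)^t&=\lambda_3A\,(0,\,-b,\,1)^t,&&\text{(III)}\\
\lambda_3\,\big(a'e'/(\mu_1\mu_2),\,e'/\mu_2,\,1\big)\,A&=\big(0,\,b'/\mu_2,\,1\big)\,\hat A.&&\text{(IV)}
\end{aligned}$$

Put
$$\rho=Q-\mu_3+\frac{Qy}{\mu_2},\qquad \tau=\lambda_1(1-\mu_3-y).$$
The last two entries of (I) are
$$\mu_3(1-\lambda_1)a'=b\,(\lambda_1\mu_2d'-Qc'),\qquad (Q-\lambda_1\mu_3)c'=\tau d'.\tag{4.2}$$
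The three entries of (II) are
$$E_1=dd'-\lambda_1cc',\qquad \mu_2(\lambda_1-Q)a=b'(\lambda_1\mu_2c-Qd),\qquad (Q-\lambda_1\mu_3)c=\rho d.\tag{4.3}$$
The last entries of (III) and (IV) are
$$E_3=ee'-\lambda_3y,\qquad \mu_2E_3=\lambda_3ee'-Qy.\tag{4.4}$$

### 4.3 Proof of Theorem 2.2 – elimination

The polynomial $E_i$ equals $Q-1$ at $\lambda_i=1$, and equals $\mu_i(Q-1)$ at $\lambda_i=Q$. Hence
$$E_i=0\quad\Longrightarrow\quad(\lambda_i-1)(\lambda_i-Q)\neq0.\tag{4.5}$$

**Lemma 4.2.** *Every solution with $A$ not diagonal satisfies*
$$\rho\tau=(\lambda_1-\mu_3)(Q-\lambda_1\mu_3).$$

*Proof.* Multiply the first equation of (4.2) by $b'/\mu_2$ and use $a'b'=\mu_2(d'-c')$. This gives
$$\mu_3(1-\lambda_1)(d'-c')=y\,(\lambda_1d'-Qc'/\mu_2).$$
Substituting for $\lambda_1yd'$ from the second equation of (4.2), we arrive at the system
$$(\lambda_1-\mu_3)d'=\rho c',\qquad (Q-\lambda_1\mu_3)c'=\tau d'.$$

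Similarly, multiply the second equation of (4.3) by $b/\mu_2$ and use $ab=c-d$. This gives
$$(\lambda_1-Q)(c-d)=y\,(\lambda_1c-Qd/\mu_2).$$
Substituting for $Qyd/\mu_2$ from the third equation of (4.3), we arrive at the system
$$(\lambda_1-\mu_3)d=\tau c,\qquad (Q-\lambda_1\mu_3)c=\rho d.$$

Suppose that the asserted identity fails. Then both systems have non-zero determinant, so $c=d=c'=d'=0$. The first equation of (4.3) gives $E_1=0$. By (4.5), equations (4.2) and (4.3) then give $a=a'=0$.

Thus $A$ is block diagonal for the partition $\{1\},\{2,3\}$. Both sub-braids are trivial, so $\Phi=1$ and $Z$ is diagonal. By (3.5), $T$ is diagonal, and hence so is $A$. ∎

Expanded in $y$, the identity of Lemma 4.2 reads
$$\mu_2\mu_3(\lambda_1-1)(\lambda_1-Q)+\lambda_1hy-Q\lambda_1y^2=0,\tag{4.6}$$
where $h=Q-Q\mu_2-Q\mu_3+\mu_2\mu_3$. Eliminating $ee'$ from (4.4) gives
$$(Q-\lambda_3^2)\,y=(\lambda_3-\mu_2)\,E_3.\tag{4.7}$$
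Multiply (4.6) by $(Q-\lambda_3^2)^2$ and insert (4.7). It follows that the polynomial
$$\begin{aligned}G={}&\mu_2\mu_3(\lambda_1-1)(\lambda_1-Q)(Q-\lambda_3^2)^2\\&+\lambda_1h\,(Q-\lambda_3^2)(\lambda_3-\mu_2)E_3-Q\lambda_1(\lambda_3-\mu_2)^2E_3^2\end{aligned}$$
vanishes on every non-diagonal solution. Since $G$ involves only $(\lambda,\mu,Q)$, it vanishes on the closure $V^*$.

Consider a point of $V^*\cap V_K(1^3)$. There $G=E_1=E_3=0$, and (4.5) gives $\lambda_3^2=Q$. By Lemma 4.1, $\lambda_i^2=Q$ for all $i$. Then $E_i=(\lambda_i-1)(\lambda_i+\mu_i)$, so $\lambda_i=-\mu_i$. This proves the inclusion in Theorem 2.2. ∎

## 5. Deformations from $Q=1$

In this section we construct branches and their intersections for generic $Q$. We first bound the dimension of $\mathcal Y$ from below. We then compare this bound with an explicit description of $\mathcal Y\cap\{Q=1\}$.

### 5.1 A dimension bound

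**Lemma 5.1.** *Let $p\in\mathcal Y$ be non-split, with $Q=1$ and $\operatorname{rk}(1-T)+\operatorname{rk}(1-Z)=N$. Then every irreducible component of $\mathcal Y$ through $p$ has dimension at least $N+n$.*

*Proof.* Let $\mathcal M$ be the variety defined by (3.5) in the space of all triples $(T,Z,Q)$. By Lemma 3.1, $\mathcal Y$ is the preimage of $\mathcal M$ in $\mathcal W$.

We first show that $\mathcal M$ is smooth of codimension $N^2$ at the image of $p$. With $U=Q-T$, $W=1-Z$, and $t=Q-1$, the equations are $UW=WU=t$. They are invariant under $(U,W)\mapsto(g_1Ug_2^{-1},g_2Wg_1^{-1})$. By the rank hypothesis we may therefore assume that $U=\operatorname{diag}(1,0)$ and $W=\operatorname{diag}(0,1)$ in block form. The linearized equations are
$$\delta W_{11}=\delta t,\qquad\delta U_{22}=\delta t,\qquad \delta W_{12}=-\delta U_{12},\qquad\delta W_{21}=-\delta U_{21},$$
so the Zariski tangent space has codimension $N^2$. The part of $\mathcal M$ with $t\neq0$ is irreducible of codimension $N^2$. Its closure contains our point, as the limit of $U=\operatorname{diag}(1,t)$, $W=\operatorname{diag}(t,1)$. Smoothness follows.

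Next we show that $n-1$ of the equations are redundant on $\mathcal W$. For $T=S^{-1}L$, let $C_\alpha(T)=\prod_{\alpha(i)=\alpha}L_{ii}$. Near our point define
$$\mathcal N=\{(T,Z,Q):\ C_\alpha(Z^{-1}TZ)=C_\alpha(T),\ \ \alpha=1,\dots,n-1\}.$$
Clearly $\mathcal M\subset\mathcal N$. The space $\mathcal W$ also maps into $\mathcal N$, since by Lemma 3.1(a) we have $Z^{-1}TZ=\Lambda T(A^\beta)\Lambda^{-1}$ and $m_i(A^\beta)=m_{\pi(i)}$.

We claim that the equations of $\mathcal N$ have independent differentials. The variation $\delta Z=ZH$ changes $Z^{-1}TZ$ by $TH-HT$. In general $\delta\log L_{ii}=(S\,\delta T\,L^{-1})_{ii}$. Let $D$ be a diagonal matrix that is constant on each link component and zero on $K_n$. For our variation,
$$\sum_iD_i\,\delta\log L_{ii}=\operatorname{tr}\big(H\,(L^{-1}DL-S^{-1}DS)\big).$$
If this vanishes for all $H$, then the lower triangular matrix $L^{-1}DL$ equals the upper triangular matrix $S^{-1}DS$. Both then equal $D$, so $D$ commutes with $A$. Since $p$ is non-split, $D$ is scalar, and hence zero. This proves the claim.

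Thus $\mathcal M$ is a smooth subvariety of codimension $N^2-n+1$ in the smooth variety $\mathcal N$. Near $p$, the set $\mathcal Y$ is therefore cut out of $\mathcal W$ by $N^2-n+1$ equations. Since $\dim\mathcal W=N^2+N+1$, the lemma follows. ∎

We also use the following standard consequence of Chevalley's theorem. Let $\mathcal X\subset\mathcal Y$ be irreducible, with $Q$ non-constant on it, and suppose that $X=\overline{\varpi(\mathcal X)}$ has dimension $k+1$. Fix a dense open subset of $\mathcal X$. Then for all but finitely many $Q$, the slice $X_Q$ has pure dimension $k$, and the image of that open subset meets $X_Q$ in a dense set.

### 5.2 Augmentations of rank one

Let $Q=1$ and suppose that $A_{ij}=\xi_i\eta_j$ with $\xi,\eta\neq0$. View $\eta$ as a covector, so that $f_i=\xi_i\eta$ and $\eta R_k=m_k\eta$. Then (3.1) gives
$$f_i^\beta=\kappa_i^{-1}f_{\pi(i)},\qquad \eta(v_i^\beta)=\kappa_i\eta_{\pi(i)} .$$
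Here $\kappa_i$ is a monomial with one factor $\mu_\alpha^{\pm1}$, according to the sign of the crossing, each time the strand ending at $i$ passes under $K_\alpha$. The equations (3.2) become
$$\Lambda_i\,\xi_{\pi(i)}=\kappa_i\,\xi_i,\qquad \kappa_i\,\eta_{\pi(i)}=\Lambda_i\,\eta_i .\tag{5.1}$$

Let $\mathcal A\subset\mathcal Y$ be the set of such solutions with all $\xi_i$ and $\eta_i$ non-zero. It is parameterized by the numbers $\mu_\alpha\neq0,1$ and by $\eta$ up to scale, since $\xi_i=(1-m_i)/\eta_i$ and $\Lambda_i=\kappa_i\eta_{\pi(i)}/\eta_i$. Thus $\mathcal A$ is irreducible of dimension $N+n-1$. By (3.3), on $\mathcal A$ we have
$$\lambda_\alpha=\prod_{\alpha'\ne\alpha}\mu_{\alpha'}^{\operatorname{lk}(K_\alpha,K_{\alpha'})}.\tag{5.2}$$
This is the branch associated in [1] to the link complement.

Call the closed braid *regular* if $\operatorname{rk}(1-Z)=N-1$ at some point of the closure $\overline{\mathcal A}$. By semicontinuity, this then holds on a dense open subset of $\mathcal A$.

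**Proposition 5.2.** *If $K$ is a regular closed braid, then $\mathcal A$ lies in an irreducible component $\mathcal X$ of $\mathcal Y$ of dimension $N+n$ on which $Q$ is non-constant. The variety $X=\overline{\varpi(\mathcal X)}$ has dimension $n+1$. For all but finitely many $Q$, its slice $X_Q$ has pure dimension $n$ and lies in $V_K(n)$.*

*Proof.* Choose $q\in\mathcal A$ with $\operatorname{rk}(1-Z)=N-1$. At nearby points with $Q=1$, the equation $(1-T)(1-Z)=0$ forces $A=S(1-T)$ to have rank one. So $\mathcal Y\cap\{Q=1\}$ agrees with $\mathcal A$ near $q$.

Let $\mathcal X$ be a component of $\mathcal Y$ through $q$. By Lemma 5.1, $\dim\mathcal X\ge\dim\mathcal A+1$. Hence $Q$ is non-constant on $\mathcal X$, its dimension is exactly $N+n$, and it contains $\mathcal A$.

The fiber of $\varpi$ has dimension $N-1$ at $q$, and nearby fibers contain torus orbits of that dimension. Therefore $\dim X=n+1$. Points near $q$ are non-split, which gives the last statement. ∎

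Every knot is regular. Indeed, take $\eta_i=1$ and let $\mu\to1$. In the limit, $Z$ is the permutation matrix of an $N$-cycle.

The braid of Section 4 is also regular. Take $\mu_i=-1$ and $\eta_i=1$, so that $\Lambda_i=\kappa_i=1$. On the normalized vectors $u_i=v_i/\eta(v_i)$, the move (3.1) is
$$(u_k,u_{k+1})\mapsto(2u_k-u_{k+1},\,u_k).$$
In the basis $u_1-u_2,\ u_2-u_3$ of $\ker\eta$, this is the representation (4.1). So $Z$ acts on $\ker\eta$ by $\left(\begin{smallmatrix}13&8\\8&5\end{smallmatrix}\right)$, which does not have eigenvalue $1$. Proposition 5.2 now completes the proof of Theorem 2.2. ∎

### 5.3 Proof of Theorem 2.3

The theorem follows from the next result. The point $p$ in its proof is the algebraic counterpart of a singular filling of the kind considered in [1]: the complement of $K'$ together with the conormal of $K_n$.

**Proposition 5.3.** *Let $K=K'\cup K_n$ be a closed braid. Suppose that $K'$ is regular and that $K_n$ has non-zero linking number with some component of $K'$. Then $K$ is regular. Moreover, for all but finitely many $Q$, the branches $V_K(n)$ and $V_K(\{1,\dots,n-1\},\{n\})$ contain subvarieties of pure dimension $n$ whose intersection has dimension $n-1$.*

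*Proof.* Let $I$ and $J$ be the sets of positions of $K'$ and $K_n$, and fix $i\in I$ and $j\in J$. By hypothesis, the monomial
$$\ell=\prod_{\alpha<n}\mu_\alpha^{\operatorname{lk}(K_n,K_\alpha)}$$
is not constant.

*Step 1: the base point.* Choose generic $\mu_1,\dots,\mu_{n-1}$. For small $s$ and $t$, define $p(s,t)\in\overline{\mathcal A}$ by $\mu_n=1-st$, $\Lambda_k=\kappa_k$, and
$$(\xi_k,\eta_k)=(1-m_k,\,1)\ \text{ for }k\in I,\qquad(\xi_k,\eta_k)=(s,\,t)\ \text{ for }k\in J.$$
The point $p=p(0,0)$ is block diagonal. Write $p=(p',p'')$ and $Z=Z'\oplus Z''$.

Since $K'$ is regular, $\operatorname{rk}(1-Z')=|I|-1$. At $p''$ the matrix $A$ vanishes, so $Z''$ is a weighted cyclic permutation matrix with $(Z'')^{|J|}=\ell^{-1}\ne1$. Thus $1-Z''$ is invertible, and $\operatorname{rk}(1-Z)=N-1$ at $p$. Hence $K$ is regular. Let $\mathcal X\supset\overline{\mathcal A}$ and $X$ be as in Proposition 5.2.

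*Step 2: the slice $Q=1$ near $p$.* On this slice $A$ has rank one, as in the proof of Proposition 5.2. Normalize $\eta_i=1$, so that $A_{ji}=\xi_j$. By (5.1), a point of the slice is determined by the $N+n$ parameters
$$(\mu_\alpha)_{\alpha<n},\qquad(\eta_k)_{k\in I\setminus\{i\}},\qquad(\Lambda_k)_{k\in J},\qquad\xi_j,\qquad\eta_j .$$
Here $\mu_n=1-\xi_j\eta_j$, and every $\xi_k$ with $k\in J$ is a multiple of $\xi_j$. Following (5.1) once around $K_n$ gives $\eta_j(\lambda_n-\ell)=0$. We obtain two bounds near $p$.

1. The set $\mathcal Y\cap\{Q=1,\ A_{ji}=0\}$ has dimension at most $N+n-2$.
2. The fiber of $\varpi$ through $p$ has dimension at most $N-1$. Its block diagonal part, where $\xi_j=\eta_j=0$, has dimension at most $N-2$.

*Step 3: one chord controls a block.* Let $B$ be the block of $A$ with rows in $J$ and columns in $I$. We claim that near $p$ in $\mathcal Y$, the equation $A_{ji}=0$ implies $B=0$.

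By the weights of Section 3.3, the $(J,I)$ blocks of (3.2) have the form $MB=0$, where $M$ is a matrix of regular functions acting on the entries of $B$. Suppose that $M(p)B=0$ and $B_{ji}=0$. By $(*)$, we have $p+\varepsilon B\in\mathcal Y$ for all $\varepsilon$. For small $\varepsilon$, Step 2 applies with $\xi_j=0$ and shows that $B=0$. So $M(p)$ is injective on $\{B_{ji}=0\}$. The same holds at nearby points, which proves the claim.

*Step 4: a hypersurface in $X$.* Let $\mathcal H$ be an irreducible component of $\mathcal X\cap\{A_{ji}=0\}$ that contains the points $p(0,t)$. It has dimension $N+n-1$. By bound 1, $Q$ is non-constant on it.

The variety $\mathcal H$ is invariant under the torus. Its generic orbits have dimension $N-1$, because $p(0,t)$ is non-split for $t\ne0$. Together with bound 2, this shows that $\Sigma=\overline{\varpi(\mathcal H)}\subset X$ has dimension $n$.

*Step 5: the split branch.* By Step 3, $B=0$ on $\mathcal H$. Replacing the opposite off-diagonal block by zero is a limit of the action (3.4). It therefore defines a morphism from $\mathcal H$ to the block diagonal locus $\mathcal S\subset\mathcal Y$, which fixes $p$ and commutes with $\varpi$. The image lies in an irreducible component $\mathcal X'$ of $\mathcal S$ through $p$. With $X'=\overline{\varpi(\mathcal X')}$, we get
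$$\Sigma\subset X\cap X'.$$

The locus $\mathcal S$ is cut out of $\mathcal Y(K')\times\mathcal Y(K_n)$ by equating the two values of $Q$. Lemma 5.1 applies at both $p'$ and $p''$, so
$$\dim\mathcal X'\ge(|I|+n-1)+(|J|+1)-1=N+n-1.$$
By bound 1, equality holds and $Q$ is non-constant on $\mathcal X'$. Points of $\mathcal X'$ near $p$ have partition $\{1,\dots,n-1\},\{n\}$, and so have orbits of dimension $N-2$. By bound 2, $\dim X'=n+1$.

*Step 6: the two varieties differ.* Near $p''$ the matrix $1-Z''$ is invertible, so $A=0$ on $\mathcal Y(K_n)\cap\{Q=1\}$. This slice has dimension $|J|$ there. Hence each component of $\mathcal Y(K_n)$ through $p''$ has dimension $|J|+1$, with $Q$ non-constant on it. Its torus orbits have dimension $|J|-1$, so its image in the coordinates $(\lambda_n,\mu_n,Q)$ has dimension at most two.

It follows that $X'\cap\{Q=1\}$ projects into a curve in the $(\lambda_n,\mu_n)$-plane. By (5.2), $\varpi(\mathcal A)\subset X$ projects onto a dense subset of this plane. Thus $X\ne X'$, and $\dim(X\cap X')=n$.

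For all but finitely many $Q$, the slices $X_Q$ and $X'_Q$ have pure dimension $n$ and lie in the required branches. Their intersection has dimension at most $n-1$, and it contains $\Sigma_Q$, which has dimension $n-1$. ∎

*Proof of Theorem 2.3.* A connected graph with at least two vertices has a vertex whose removal leaves it connected. Since knots are regular, Proposition 5.3 shows by induction that every closed braid with connected linking graph is regular.

Apply Proposition 5.3 to the block of $P$ that is divided in $P'$, and Proposition 5.2 to each of the other blocks. Taking products as in Section 3.3 gives the first statement.

If every non-split sublink has connected linking graph, then every primitive partition is linked. Removing non-separating vertices one at a time joins it to $(1^n)$ through linked partitions. By the first statement, each step is an edge of $\Gamma_K$ for all but finitely many $Q$. There are finitely many partitions, so $\Gamma_K$ is connected for all but finitely many $Q$. ∎

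## References

1. M. Aganagic, T. Ekholm, L. Ng and C. Vafa, *Topological strings, D-model, and knot contact homology*, Adv. Theor. Math. Phys. **18** (2014), arXiv:1304.5778.
2. S. Arthamonov, A. Mironov, A. Morozov and An. Morozov, *Link polynomial calculus and the AENV conjecture*, arXiv:1309.7984.
3. P. Boalch, *From Klein to Painlevé via Fourier, Laplace and Jimbo*, Proc. London Math. Soc. **90** (2005).
4. C. Cornwell, *KCH representations, augmentations, and A-polynomials*, J. Symplectic Geom. **15** (2017).
5. T. Ekholm, J. Etnyre, L. Ng and M. Sullivan, *Knot contact homology*, Geom. Topol. **17** (2013), arXiv:1109.1542.
6. T. Ekholm, J. Etnyre, L. Ng and M. Sullivan, *Filtrations on the knot contact homology of transverse knots*, Math. Ann. **355** (2013), arXiv:1010.0450.
7. T. Ekholm and L. Ng, *Higher genus knot contact homology and recursion for colored HOMFLY-PT polynomials*, arXiv:1803.04011.
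8. T. Ekholm, P. Longhi and L. Nakamura, *The worldsheet skein D-module and basic curves on Lagrangian fillings of the Hopf link conormal*, arXiv:2407.09836.
9. S. Gukov, S. Nawata, I. Saberi, M. Stošić and P. Sułkowski, *Sequencing BPS spectra*, arXiv:1512.07883.
10. K. Mishachev, *The N-copy of a topologically trivial Legendrian knot*, J. Symplectic Geom. **1** (2003).
11. L. Ng, *A topological introduction to knot contact homology*, in *Contact and Symplectic Topology*, Bolyai Soc. Math. Stud. **26** (2014), arXiv:1210.4803.
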